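# Pointed Hopf Algebras with Abelian Coradical over Fields of Positive Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over an algebraically closed field of any characteristic $p>0$, every finite-dimensional pointed Hopf algebra with abelian coradical and dimension prime to $p$ is shown to be a cocycle deformation of a bosonized Nichols algebra. The proof uses the Weyl groupoid to show that the third cohomology of the Drinfel'd double vanishes.

## 1 Introduction

Nichols algebras first appeared in [18], and they became the basic invariant of pointed Hopf algebras through the lifting method of N. Andruskiewitsch and H.-J. Schneider [2]. Let $H$ be a finite-dimensional pointed Hopf algebra with group of group-like elements $\Gamma$. The graded Hopf algebra of its coradical filtration is a bosonization $R\#\Bbbk\Gamma$, and the degree one part $V$ of $R$ generates the Nichols algebra $\mathcal B(V)$. The method has three steps: to find all $V$ with $\dim\mathcal B(V)<\infty$, to decide whether $R=\mathcal B(V)$, and to recover $H$ from $R\#\Bbbk\Gamma$.

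For abelian $\Gamma$ in characteristic zero all three steps are complete. I. Heckenberger [11] carried out the first. Andruskiewitsch and Schneider [3] classified the Hopf algebras $H$ when $|\Gamma|$ has no prime divisor below $11$, and A. Masuoka [16] showed that these are cocycle deformations of their graded versions. For arbitrary abelian $\Gamma$, I. Angiono [4] proved that $R=\mathcal B(V)$, and Angiono and A. García Iglesias [6] proved that $H$ is a cocycle deformation of $\mathcal B(V)\#\Bbbk\Gamma$. Both proofs rest on the explicit defining relations found in [4].

In positive characteristic, the first step for braidings of diagonal type was taken by J. Wang and Heckenberger [22] in rank two and continued in [15, 21]. The other two steps lead to the following question.

**Question.** Let $H$ be a finite-dimensional pointed Hopf algebra with abelian coradical over an algebraically closed field of characteristic $p>0$. Is $H$ generated by group-like and skew-primitive elements? Is it a cocycle deformation of $\mathcal B(V)\#\Bbbk\Gamma$?

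Both answers can be negative if $p$ divides $\dim H$, see Remark 6.5. For $p\nmid\dim H$, the closest earlier work is due to R. Xiong [23], who reduces the relations of [4] modulo $p$. For a group $\Gamma$ of odd order, he answers the first part positively when $p$ lies outside a finite set of primes depending on $\Gamma$. For abelian $\Gamma$ of odd order, he answers the second part outside a possibly larger set. These sets account for the additional relations which a Nichols algebra may acquire modulo $p$.

In this paper both parts are answered positively for every prime $p$ and every abelian group, assuming only that $p\nmid\dim H$. The pairs $(\Gamma,V)$ which occur are exactly those of characteristic zero with $p\nmid|\Gamma|$. This is the main result, Theorem 6.3.

It is deduced from Theorem 4.4, which says that the third cohomology of the Drinfel'd double of $\mathcal B(V)\#\Bbbk\Gamma$ vanishes. The proof needs no presentation of $\mathcal B(V)$. The degree of a nonzero class has a very restricted shape, and it must have such a shape at every point of the Weyl groupoid. This leaves only degrees which involve at most three vertices. The only classification needed for the vanishing theorem is the rank two list of [22].

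Deriving rigidity from bialgebra cohomology is an established idea, see [9, 19] and, for pointed Hopf algebras, [7, 17]. Removing a deformation degree by degree while allowing a nontrivial associator goes back to [8]; see also [5]. The filtration in the proof of Theorem 6.1 comes from [1] and is also used in [23]. Proposition 3.2 is the analogue in characteristic $p$ of a fact on quantum Serre relations obtained in [4, 7] from the classification in characteristic zero.

The paper is arranged as follows. Section 2 recalls reflections of Nichols algebras. In Section 3 one family of Dynkin diagrams of rank three is excluded. Section 4 contains the vanishing theorem, and Section 5 relates it to deformations. The classification is proved in Section 6, together with a partial result for the rank two Nichols algebras of dimension divisible by $p$.

Throughout, $\Bbbk$ is an algebraically closed field of characteristic $p>0$, and $G_n'$ is the set of primitive $n$-th roots of unity in $\Bbbk$. For a root of unity $q$, let $N(q)$ be the order of $q$ if $q\ne1$, and let $N(1)=p$.

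## 2 Nichols algebras and their reflections

Let $\Gamma$ be a finite abelian group with $p\nmid|\Gamma|$, and let $\widehat\Gamma$ be its character group. A finite-dimensional Yetter–Drinfel'd module $V$ over $\Bbbk\Gamma$ has a basis $(x_i)_{i\in I}$ with
$$\delta(x_i)=g_i\otimes x_i,\qquad g\cdot x_i=\chi_i(g)x_i,\qquad g_i\in\Gamma,\quad\chi_i\in\widehat\Gamma .$$
Put $q_{ij}=\chi_j(g_i)$ and $N_i=N(q_{ii})$. The Dynkin diagram of $V$ has label $q_{ii}$ at the vertex $i$ and label $q_{ij}q_{ji}$ at the edge $ij$. An edge with label $1$ is regarded as absent. A diagram of rank two is written as $(q_{11},\,q_{12}q_{21},\,q_{22})$.

Let $(\alpha_i)_{i\in I}$ be the standard basis of $\mathbb Z^I$. For $\mu=\sum m_i\alpha_i$ put $g_\mu=\prod g_i^{m_i}$ and $\chi_\mu=\prod\chi_i^{m_i}$. The *height* of $\mu$ is $\sum m_i$. We call $\mu$ *mixed* if it has both a positive and a negative coordinate.

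Let $a_{ii}=2$, and for $j\neq i$ let
$$-a_{ij}=\min\{m\in\mathbb N_0\mid m=N_i-1\ \text{ or }\ q_{ii}^mq_{ij}q_{ji}=1\}.$$
Define $s_i\in\operatorname{Aut}(\mathbb Z^I)$ by $s_i(\alpha_j)=\alpha_j-a_{ij}\alpha_i$. The map $s_i$ changes only the $i$-th coordinate of a vector. The reflection $R_i(V)$ is the Yetter–Drinfel'd module given by $g_j'=g_{s_i(\alpha_j)}$ and $\chi_j'=\chi_{s_i(\alpha_j)}$.

A *path* from $V$ to $V'$ is a sequence of reflections leading from $V$ to $V'$. If a path exists, then $V'$ is called *Weyl equivalent* to $V$. The composite $w$ of the maps $s_i$ along the path is its *transport*. The real roots of $V$ are the vectors $w^{-1}(\alpha_i)$, for all paths starting at $V$.

We use the following standard facts, which hold in any characteristic; see [10, 13, 14].

**(F1)** $\dim\mathcal B(R_i(V))=\dim\mathcal B(V)$. Moreover, multiplication gives an isomorphism of vector spaces $K\otimes\Bbbk[x_i]/(x_i^{N_i})\to\mathcal B(V)$. Here $K$ is the subalgebra generated by the elements $(\operatorname{ad}_cx_i)^r(x_k)$ with $k\ne i$, and such an element is nonzero exactly when $r\le-a_{ik}$.

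**(F2)** $\mathcal B(V)$ is finite-dimensional if and only if the set of real roots is finite. In this case each real root is positive or negative, and
$$\dim\mathcal B(V)=\prod_{\beta>0}N(\chi_\beta(g_\beta)).$$
In characteristic zero one must add the condition that $\chi_\beta(g_\beta)\neq1$ for all roots $\beta$.

**(F3)** If $\dim\mathcal B(V)<\infty$ and $J\subseteq I$, then there is a path using only reflections $R_i$ with $i\in J$ whose transport sends $\alpha_l$ into $-\mathbb N_0^J$ for every $l\in J$. It is the longest element of the parabolic subgroupoid.

**(F4)** Suppose that no vertex has label $1$ and that each edge label is a power of both adjacent vertex labels. Such a diagram is said to be of *Cartan type*. Reflections do not change it. Hence it has finitely many real roots only if $(a_{ij})$ is a Cartan matrix of finite type.

**Definition 2.1.** We call $V$, or its Dynkin diagram, *regular* if $\dim\mathcal B(V)$ is finite and prime to $p$.

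By (F2), $V$ is regular if and only if it has finitely many real roots and no Weyl equivalent diagram has a vertex with label $1$. Thus reflections and full subdiagrams of regular diagrams are regular.

## 3 Regular diagrams of rank two and three

By [22, Theorem 5.1], every rank two diagram with a finite root system appears in the table accompanying that theorem. Each row of that table is a Weyl equivalence class. We need only the following consequence.

**Lemma 3.1.** *Let $(a,a^{-m},x)$ be a regular diagram, where $a\in G_N'$ and $1\le m\le N-2$. Then $m\le5$. If $N\le12$, then the following hold.*

1. *If $m=1$, then $x=-1$, or $x\in G_3'$, or $a\in\{x,x^2,x^3\}$, or $N=8$.*
2. *If $m\ge2$, then either $m\in\{2,3\}$ and $x=a^m$, or $x=-1$. In the latter case, unless also $x=a^m$, one has $m=2$ or $(m,N)\in\{(3,5),(3,8),(3,12),(4,10)\}$.*

*Proof.* Rows containing a vertex with label $1$ are not regular. In the other rows, the diagrams of the given form are the following.

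| rows in [22] | $m$ | conditions |
|---|---|---|
| 2, 4, 11 | 1 | $a=x$, $a=x^2$, $a=x^3$ |
| 3 | 1 | $x=-1$ |
| 6, 6″ | 1 | $x\in G_3'$ |
| 12, 13, 16 | 1 | $N=8,\ 24,\ 30$ |
| 4, 11 | 2, 3 | $x=a^m$ |
| 5 | 2 | $x=-1$ |
| 10, 16 | 2, 3 | $x\in G_3'$ and $N=18,\ 30$ |
| 9, 12, 14, 15, 17 | 3 | $x=-1$ and $N=12,\ 8,\ 5,\ 20,\ 14$ |
| 10, 14 | 4 | $x=-1$ and $N=18,\ 10$ |
| 13, 17 | 5 | $x=-1$ and $N=24,\ 14$ |

The claims are read off from this list. ∎

**Proposition 3.2.** *Let $V$ be regular, and let $i,j,k\in I$ be pairwise distinct. Assume that $c=1-a_{ik}<N_i$, and put $\mu=c\alpha_i+\alpha_k-\alpha_j$. Then $(g_\mu,\chi_\mu)\ne(1,1)$.*

*Proof.* Assume that $g_j=g_i^cg_k$ and $\chi_j=\chi_i^c\chi_k$. We may suppose that $I=\{i,j,k\}$. Put
$$a=q_{ii},\qquad x=q_{kk},\qquad y=q_{jj},\qquad N=N_i,\qquad d=N-c\ge1 .$$
None of $a,x,y$ is $1$. Since $c<N$, we have $q_{ik}q_{ki}=a^{1-c}$. The assumption then gives
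$$y=a^cx,\qquad q_{ij}q_{ji}=a^{1-d},\qquad q_{jk}q_{kj}=xya^{-c^2}.\tag{3.1}$$
These data are symmetric under the exchange $(k,c,x)\leftrightarrow(j,d,y)$, so we may assume that $c\le d$. Lemma 3.1 applies to the subdiagram $(a,a^{1-c},x)$ if $c\geq2$, and to $(a,a^{1-d},y)$ if $d\ge2$. In particular $c,d\le6$ and $N\le12$. We distinguish four cases.

*Case 1: $c=1$.* Here $y=ax$, and the edges $ik$, $ij$, $jk$ have labels $1$, $a^2$, $x^2$. This situation is symmetric in $a$ and $x$. Let $N'$ be the order of $x$.

Suppose that $a=-1$. Then $x\ne\pm1$, and the subdiagram $(x,x^2,-x)$ is of Cartan type. The product of its off-diagonal Cartan entries is $(N(x)-2)(N(-x)-2)\ge4$, contrary to (F4). Thus $N\ge3$, and likewise $N'\geq 3$.

Lemma 3.1 with $m=N-2$ now gives $N\le5$, and likewise $N'\le5$. If $N=4$, then $y=-1$ and $x=a$. The diagram is of Cartan type with $a_{ij}=a_{kj}=-2$, contrary to (F4). If $N=5$, then $y\in\{a^3,-1\}$. Since $N'\le5$, we must have $y=a^3$ and $x=a^2$. But then $N'=5$ forces $y\in\{x^3,-1\}=\{a,-1\}$, a contradiction.

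Hence $N=N'=3$, and $y\neq1$ gives $x=a$. The diagram is of Cartan type with $a_{ji}=a_{jk}=-2$, again contrary to (F4).

*Case 2: $c=d=2$.* Here $N=4$ and $y=-x$, so neither $x$ nor $y$ is $-1$. Both must satisfy Lemma 3.1(1). An element of order $6$ does not satisfy it, so neither lies in $G_3'$. Thus
$$a\in\{x,x^2,x^3\}\cap\{y,y^2,y^3\}.$$
Up to symmetry, either $a=x^2=y^2$, or $x=a$ and $y=-a$. In the first case the edge $jk$ has label $x^{-2}=y^{-2}$, so the subdiagram on $\{j,k\}$ is of affine Cartan type. In the second case the edge $jk$ has label $1$, and the diagram is connected of Cartan type and rank three with $a_{ji}=-3$. Both contradict (F4).

*Case 3: $c=2$ and $d\ge3$.* Apply Lemma 3.1(2) to $(a,a^{1-d},y)$, where $m=N-3$. It gives $N=5$ and $y\in\{a^2,-1\}$, or $N=6$ and $y=-1$. Recall that $x=a^dy$.

If $N=5$ and $y=a^2$, then $x=1$, which is excluded. If $N=6$, then $x=a$ and the edge $jk$ has label $1$. The diagram is connected of Cartan type with $a_{ij}=-3$, contrary to (F4).

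If $N=5$ and $y=-1$, then the edges $ik$, $ij$, $jk$ have labels $a^{-1}$, $a^{-2}$, $a^{-1}$. In $R_j(V)$ the vertex $i$ has label $u=-a^{-1}\in G_{10}'$, and the edge $ik$ has label $a^{-4}=u^{-6}$. This contradicts the bound $m\le5$ of Lemma 3.1.

*Case 4: $c,d\ge3$.* In this case we do not use $c\le d$. Since $x\ne y$, they are not both $-1$. By Lemma 3.1(2) and symmetry we may assume that $c\in\{3,4\}$ and $x=a^{c-1}$. Then $y=a^{2c-1}$.

If $y=-1$, then $N=10$ for $c=3$, and $N=14$ for $c=4$. Both contradict $d\le6$. Otherwise $d\in\{3,4\}$ and $y=a^{d-1}=a^{-c-1}$. Then $c+d$ divides $3c$, which is impossible for $c,d\in\{3,4\}$. ∎

## 4 The third cohomology of the Drinfel'd double

In this section $\mathcal B(V)$ is finite-dimensional, but $V$ need not be regular unless this is stated.

Let $D(V)$ be the Drinfel'd double of $\mathcal B(V)\#\Bbbk\Gamma$. We recall its usual description, see for example [12]. It is generated by the group $\Lambda=\Gamma\times\widehat\Gamma$ and by elements $E_i,F_i$ for $i\in I$. The $E_i$ generate a copy $\mathcal B^+$ of $\mathcal B(V)$, and the $F_i$ generate a copy $\mathcal B^-$ of $\mathcal B(V)^{\mathrm{op}}$. Multiplication $\mathcal B^+\otimes\Bbbk\Lambda\otimes\mathcal B^-\to D(V)$ is bijective, and
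$$E_iF_j-F_jE_i=\delta_{ij}\big((g_i,1)-(1,\chi_i)\big).$$
The algebra $D(V)$ is $\mathbb Z^I$-graded by $\deg E_i=\alpha_i$, $\deg F_i=-\alpha_i$ and $\deg\Lambda=0$. An element $(g,\gamma)\in\Lambda$ acts by conjugation on the component of degree $\mu$ as the scalar $\chi_\mu(g)\gamma(g_\mu)^{-1}$.

For an augmented $\mathbb Z^I$-graded algebra $A$, let $\Sigma_n(A)$ be the set of all $\mu$ with $\operatorname{Tor}_n^A(\Bbbk,\Bbbk)_\mu\ne0$. We abbreviate $\Sigma_n(V)=\Sigma_n(\mathcal B(V))$. Thus $\Sigma_n(V)\subset\mathbb N_0^I$ consists of vectors of height at least $n$. Further, $\Sigma_1(V)=\{\alpha_i\mid i\in I\}$, and $\Sigma_2(V)$ is the set of degrees of minimal relations.

**Lemma 4.1.** *Let $i\neq k$ and $m\ge1$.*

1. *If $m\alpha_i\in\Sigma_2(V)$, then $m=N_i$. If $m\alpha_i\in\Sigma_3(V)$, then $m=N_i+1$.*
2. *If $m\alpha_i+\alpha_k\in\Sigma_2(V)$, then $m=1-a_{ik}<N_i$.*

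*Proof.* (1) In degree $m\alpha_i$ the bar complex of $\mathcal B(V)$ is that of $\Bbbk[x_i]/(x_i^{N_i})$.

(2) Put $y_r=(\operatorname{ad}_cx_i)^r(x_k)\in T(V)$. The elements $y_rx_i^s$ with $r+s=m$ form a basis of $T(V)$ in degree $m\alpha_i+\alpha_k$. By (F1), the defining ideal of $\mathcal B(V)$ in this degree is spanned by those with $r\ge1-a_{ik}$ or $s\ge N_i$. They all lie in the ideal generated by $y_{1-a_{ik}}$ and $x_i^{N_i}$. Hence $m=1-a_{ik}\le N_i$.

Finally, $y_{N_i}$ is a linear combination of $x_i^{N_i}x_k$ and $x_kx_i^{N_i}$, because the remaining $q_{ii}$-binomial coefficients vanish. So $y_{N_i}$ is not a minimal relation. ∎

**Lemma 4.2.** *Let $\mu\in\Sigma_3(D(V))$.*

1. *One has $g_\mu=1$ and $\chi_\mu=1$. Moreover, one of $\mu$ and $-\mu$ lies in $\Sigma_3(V)$ or has the form $\lambda-\alpha_j$ with $\lambda\in\Sigma_2(V)$ and $j\in I$.*
2. *If $w$ is the transport of a path from $V$ to $V'$, then $w(\mu)\in\Sigma_3(D(V'))$.*

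*Proof.* (1) Filter $D(V)$ by giving $E_i$ and $F_i$ degree one and $\Lambda$ degree zero. Then
$$\operatorname{gr}D(V)=(\mathcal B^+\otimes\mathcal B^-)\rtimes\Bbbk\Lambda .$$
The induced filtration of the bar complex shows that $\mu\in\Sigma_3(\operatorname{gr}D(V))$. Since $\Bbbk\Lambda$ is semisimple, $\operatorname{Tor}_3^{\operatorname{gr}D(V)}(\Bbbk,\Bbbk)$ is the space of $\Lambda$-coinvariants of
$$\bigoplus_{r+s=3}\operatorname{Tor}_r^{\mathcal B^+}(\Bbbk,\Bbbk)\otimes\operatorname{Tor}_s^{\mathcal B^-}(\Bbbk,\Bbbk).$$
The group $\Lambda$ acts trivially in degree $\mu$ only if $g_\mu=1$ and $\chi_\mu=1$. Since $\Sigma_s(\mathcal B^-)=-\Sigma_s(V)$, the claim follows.

(2) Let $U(V)$ be the algebra described like $D(V)$, with $\Lambda$ replaced by the free abelian group on symbols $K_j,L_j$. Then $D(V)$ is the quotient of $U(V)\rtimes\Bbbk\Lambda$ by the relations $K_j=(g_j,1)$ and $L_j=(1,\chi_j)$.

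By [12, Theorem 6.11], there is an algebra isomorphism $T_i:U(V)\to U(R_i(V))$ which maps degree $\alpha$ to degree $s_i(\alpha)$ and satisfies
$$T_i(K_j)=K_jK_i^{-a_{ij}},\qquad T_i(L_j)=L_jL_i^{-a_{ij}}.$$
We have $g'_{s_i(\alpha)}=g_\alpha$ and $\chi'_{s_i(\alpha)}=\chi_\alpha$ for all $\alpha$. Hence $T_i$ and the identity of $\Lambda$ induce an isomorphism $D(V)\to D(R_i(V))$. It preserves the counit, since the counit vanishes in nonzero degrees. Therefore $s_i(\Sigma_3(D(V)))=\Sigma_3(D(R_i(V)))$. ∎

The next proposition combines the two parts of Lemma 4.2.

**Proposition 4.3.** *Let $\mu\in\Sigma_3(D(V))$. After replacing $V$ by a Weyl equivalent module and $\mu$ by its transport, one of $\mu$ and $-\mu$ has one of the following forms:*

- (a) *$m\alpha_i$, where $m=N_i\pm1$, or $m=1-a_{ik}<N_i$ for some $k\ne i$;*
- (b) *$N_i\alpha_i-\alpha_j$, where $i\ne j$;*
- (c) *$c\alpha_i+\alpha_k-\alpha_j$, where $i,j,k$ are pairwise distinct and $c=1-a_{ik}<N_i$.*

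*Proof.* We use only that all transports of $\mu$ satisfy Lemma 4.2(1). This condition is invariant under $\mu\mapsto-\mu$, so we may change the sign of $\mu$. It implies that $\mu\neq0$. It also implies the following.

$(*)$ If a transport $\nu$ of $\mu$ to $V'$ is mixed, then one of $\nu$ and $-\nu$ equals $\lambda-\alpha_j$, where $\lambda\in\Sigma_2(V')$ has $j$-th coordinate zero.

Recall that such a $\lambda$ has height at least two.

*Step 1. Assume that no transport of $\mu$ is mixed.* We may suppose that $\mu\in\mathbb N_0^I$. Along the path given by (F3) for $J=I$, the vector $\mu$ becomes negative. So at some step a reflection $s_i$ sends a nonnegative vector to a nonpositive one. Since only the $i$-th coordinate changes, we may assume that $\mu=m\alpha_i$ with $m\ge1$.

The equation $-\mu=\lambda-\alpha_j$ has no solution $\lambda\in\Sigma_2(V)$. Hence $\mu\in\Sigma_3(V)$, or $\mu+\alpha_j\in\Sigma_2(V)$ for some $j$. Lemma 4.1 gives (a).

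*Step 2. Assume that some transport of $\mu$ is mixed.* By $(*)$ we may suppose that
$$\mu=\lambda-\alpha_j,\qquad 0\ne\lambda\in\mathbb N_0^J,\qquad J=I\setminus\{j\}.\tag{4.1}$$
Follow the path given by (F3) for this $J$, and let $w$ be its transport. The $j$-th coordinate of $\mu$ stays equal to $-1$ along the path. The root $w(\alpha_j)$ has $j$-th coordinate $1$, so it is positive. Also $w(\lambda)\in-\mathbb N_0^J$. Thus $w(\mu)$ is nonpositive and is not of the form (4.1).

We may therefore assume that $\mu$ has the form (4.1) and $s_i(\mu)$ does not, for some $i\in J$. The negative part of $\mu$ has height one, so $\lambda\in\Sigma_2(V)$ by $(*)$. Write
$$\lambda=c\alpha_i+\kappa,\qquad s_i(\mu)=c'\alpha_i+\kappa-\alpha_j,\qquad\kappa\in\mathbb N_0^{J\setminus\{i\}}.$$

If $\kappa=0$, then $c=N_i$ by Lemma 4.1(1), which is (b).

If $\kappa\ne0$, then $c'<0$, because $s_i(\mu)$ is not of the form (4.1). So $s_i(\mu)$ is mixed, and its negative part has height at least two. By $(*)$ its positive part is a simple root, that is, $\kappa=\alpha_k$ for some $k$. Then $c\geq1$, since $\lambda$ has height at least two, and Lemma 4.1(2) gives (c). ∎

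**Theorem 4.4.** *If $V$ is regular, then $\operatorname{Ext}^3_{D(V)}(\Bbbk,\Bbbk)=0$.*

*Proof.* This space is dual to $\operatorname{Tor}_3^{D(V)}(\Bbbk,\Bbbk)$. Suppose that $\mu\in\Sigma_3(D(V))$. Regularity is preserved by reflections, so we may assume that $\pm\mu$ is as in Proposition 4.3. By Lemma 4.2(1), $g_\mu=1$ and $\chi_\mu=1$.

In case (a) we get $q_{ii}^m=1$. Since $q_{ii}\ne1$, the number $N_i\geq2$ divides $m$. This is impossible for the listed values of $m$.

In case (b) we get $q_{jj}=q_{ii}^{N_i^2}=1$, contrary to regularity.

Case (c) is excluded by Proposition 3.2. ∎

## 5 Deformations of graded Hopf algebras

Let $A$ be a finite-dimensional Hopf algebra. The Gerstenhaber–Schack bicomplex [9] is
$$C^{r,s}=\operatorname{Hom}(A^{\otimes r},A^{\otimes s}),\qquad r,s\ge0 .$$
Its horizontal differential $d_h$ is the Hochschild differential for the diagonal $A$-bimodule $A^{\otimes s}$. Its vertical differential $d_v$ is defined dually. The two commute, and the total differential on $C^{r,s}$ is $d_h+(-1)^rd_v$. By R. Taillefer [20], the cohomology of the total complex is $\operatorname{Ext}^*_{D(A)}(\Bbbk,\Bbbk)$, where $D(A)$ is the Drinfel'd double.

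The bicomplex comes from a bicosimplicial vector space, so we may work with normalized cochains. These vanish when an argument is $1$, and they are killed by applying $\varepsilon$ to any output factor. A grading of $A$ induces a grading of the bicomplex.

**Proposition 5.1.** *Let $A$ be a finite-dimensional $\mathbb N_0$-graded Hopf algebra with $\operatorname{Ext}^3_{D(A)}(\Bbbk,\Bbbk)=0$. Let $H$ be a Hopf algebra with an increasing Hopf filtration such that $\operatorname{gr}H\cong A$.*

1. *$H$ is a cocycle deformation of $A$.*
2. *Assume in addition that the grading of $A$ is the total degree of an $\mathbb N_0^2$-grading. Let $n\ge2$, and give the component of bidegree $(a,b)$ the weight $a+nb$. Assume that $H$ is graded by weight, compatibly with the filtration and with the isomorphism $\operatorname{gr}H\cong A$. Then there is a weight-preserving bialgebra isomorphism $H\cong A$.*

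*Proof.* (1) Denote the product and coproduct of $A$ by $m_0$ and $\Delta_0$. By a *deformation* we mean a coquasi-bialgebra structure on the vector space $A$, with the unit and counit of $A$, of the form
$$m=m_0+\sum_{t\ge1}m_t,\qquad\Delta=\Delta_0+\sum_{t\ge1}\Delta_t,\qquad\Phi=\varepsilon^{\otimes3}+\sum_{t\ge1}\Phi_t .$$
Here $m_t\in C^{2,1}$, $\Delta_t\in C^{1,2}$ and $\Phi_t\in C^{3,0}$ are normalized cochains of degree $-t$. Our convention for the associator is
$$x_{(1)}(y_{(1)}z_{(1)})\,\Phi(x_{(2)},y_{(2)},z_{(2)})=\Phi(x_{(1)},y_{(1)},z_{(1)})\,(x_{(2)}y_{(2)})z_{(2)} .$$
Split the filtration of $H$ by complements contained in $\ker\varepsilon$. This identifies $H$ with a deformation in which $\Phi=\varepsilon^{\otimes3}$.

Consider any deformation, and let $t\geq1$ be minimal with $(\Phi_t,m_t,\Delta_t)\ne0$. Take the parts of degree $-t$ of the pentagon axiom, quasi-associativity, multiplicativity of $\Delta$, and coassociativity. They read
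$$d_h\Phi_t=0,\qquad d_hm_t+d_v\Phi_t=0,\qquad d_h\Delta_t+d_vm_t=0,\qquad d_v\Delta_t=0 .$$
Thus $(-\Phi_t,m_t,\Delta_t,0)$ is a total $3$-cocycle of degree $-t$. By assumption it is the coboundary of a normalized cochain of degree $-t$ in $C^{2,0}\oplus C^{1,1}\oplus C^{0,2}$. The space $C^{0,2}=A\otimes A$ is zero in negative degrees. Hence there are $\sigma\in C^{2,0}$ and $f\in C^{1,1}$ of degree $-t$ with
$$\Phi_t=-d_h\sigma,\qquad m_t=d_v\sigma+d_hf,\qquad\Delta_t=-d_vf .\tag{5.1}$$

The form $\varepsilon^{\otimes2}+\sigma$ is convolution invertible, because $\sigma$ is nilpotent for degree reasons. Twisting by it gives a new deformation, in which $(\Phi_t,m_t,\Delta_t)$ is changed by $(d_h\sigma,-d_v\sigma,0)$. Transporting the structure along the linear automorphism $\mathrm{id}+f$ changes this triple by $(0,-d_hf,d_vf)$. Neither operation creates terms with index between $1$ and $t-1$. By (5.1), the two operations together strictly increase $t$.

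Since $A$ is finite-dimensional, we reach $(m_0,\Delta_0,\varepsilon^{\otimes3})$ after finitely many steps. A composite of twists and isomorphisms is a single twist followed by an isomorphism. So $H^\tau\cong A$ for a convolution invertible form $\tau$. Both $H$ and $A$ have trivial associator, and hence $\tau$ is a Hopf $2$-cocycle.

(2) Choose the splitting in (1) so that it preserves the weight. All correction terms then preserve $a+nb$ and lower $a+b$. So their bidegrees are $(-nu,u)$ with $u\ge1$.

The bidegrees of $C^{2,0}$ lie in $-\mathbb N_0^2$, and those of $C^{0,2}$ lie in $\mathbb N_0^2$. Both spaces therefore vanish in bidegree $(-nu,u)$. Hence in (5.1) we may take $\sigma=0$ and $f$ of bidegree $(-nu,u)$. Transport along $\mathrm{id}+f$ preserves the weight and keeps the associator trivial. The iteration of (1) now gives the required isomorphism. ∎

## 6 Classification of pointed Hopf algebras of dimension prime to the characteristic

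A *pre-Nichols algebra* is a connected $\mathbb N_0$-graded Hopf algebra $S$ in the category of Yetter–Drinfel'd modules which is generated by $S(1)$. It is the Nichols algebra of $S(1)$ if and only if all its primitive elements lie in $S(1)$.

**Theorem 6.1.** *Let $\Gamma$ be a finite abelian group with $p\nmid|\Gamma|$. Every finite-dimensional pre-Nichols algebra over $\Bbbk\Gamma$ of dimension prime to $p$ is a Nichols algebra.*

*Proof.* Suppose that there is a counterexample. Among the counterexamples of the same dimension, choose one, say $S$, for which $V=S(1)$ has maximal dimension.

There is a nonzero primitive element $z\in S(n)$ with $n\ge2$ which spans a Yetter–Drinfel'd submodule. Put $W=V\oplus\Bbbk z$. The subspaces $(\Bbbk1+W)^l$ with $l\geq0$ form a Hopf filtration of $S$. The associated graded object is a pre-Nichols algebra of $W$ of dimension $\dim S$. By maximality of $\dim V$, it equals $\mathcal B(W)$. In particular, $W$ is regular.

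Put $H=S\#\Bbbk\Gamma$ and $A=\mathcal B(W)\#\Bbbk\Gamma$. Give $V$ the bidegree $(1,0)$ and $z$ the bidegree $(0,1)$ in $A$. The original grading of $S$ induces the weight $a+nb$ on $A=\operatorname{gr}H$. By Theorem 4.4 and Proposition 5.1(2), there is a weight-preserving algebra isomorphism $H\cong A$.

The algebra $H$ is generated by its components of weight $0$ and $1$. In $A$ these components have $b=0$, so the subalgebra they generate does not contain $z$. This is a contradiction. ∎

Fix an isomorphism $\iota$ from the group of roots of unity in $\Bbbk$ onto the group of complex roots of unity of order prime to $p$. For $V$ as in Section 2, let $V_{\mathbb C}$ be the Yetter–Drinfel'd module over $\mathbb C\Gamma$ given by the elements $g_i$ and the characters $\iota\circ\chi_i$.

**Lemma 6.2.** *The module $V$ is regular if and only if $\dim\mathcal B(V_{\mathbb C})<\infty$. In this case $V$ and $V_{\mathbb C}$ have the same roots, and $\dim\mathcal B(V)=\dim\mathcal B(V_{\mathbb C})$.*

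*Proof.* If $q_{ii}\ne1$, then the numbers $a_{ij}$ depend only on multiplicative relations among the entries of the braiding matrix. They are therefore the same for $V$ and $V_{\mathbb C}$, and $R_i(V)_{\mathbb C}=R_i(V_{\mathbb C})$.

Under either hypothesis, no vertex with label $1$ occurs along any path. Hence the real roots of $V$ and $V_{\mathbb C}$ coincide, and (F2) gives the claims. ∎

The modules with $\dim\mathcal B(V_{\mathbb C})<\infty$ are listed in [11]. The following theorem is the main result.

**Theorem 6.3.** *Let $H$ be a Hopf algebra over an algebraically closed field $\Bbbk$ of characteristic $p>0$. Then the following are equivalent:*

1. *$H$ is finite-dimensional and pointed, its group of group-like elements is abelian, and $p\nmid\dim H$;*
2. *$H$ is a cocycle deformation of $\mathcal B(V)\#\Bbbk\Gamma$, where $\Gamma$ is a finite abelian group with $p\nmid|\Gamma|$, and $V$ is a Yetter–Drinfel'd module over $\Bbbk\Gamma$ with $\dim\mathcal B(V_{\mathbb C})<\infty$.*

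*In this case $H$ is generated by group-like and skew-primitive elements, and in (2) one can take for $\mathcal B(V)\#\Bbbk\Gamma$ the graded Hopf algebra of the coradical filtration of $H$.*

*Proof.* (2)⇒(1). A cocycle deformation changes neither the coalgebra nor the product of group-like elements. By Lemma 6.2, $\dim H=|\Gamma|\dim\mathcal B(V)$ is finite and prime to $p$.

(1)⇒(2). Write $\operatorname{gr}H=R\#\Bbbk\Gamma$ for the coradical filtration, and put $V=R(1)$. Since $\dim H=|\Gamma|\dim R$, both factors are prime to $p$.

The primitive elements of $R$ lie in degree one, so the graded dual $R^*$ is a pre-Nichols algebra, see [2, Section 2]. By Theorem 6.1 it is a Nichols algebra. Hence $R=\mathcal B(V)$.

Thus $\operatorname{gr}H$ is generated in degrees zero and one. Consequently $H$ is generated by group-like and skew-primitive elements. Further, $V$ is regular, so $\dim\mathcal B(V_{\mathbb C})<\infty$ by Lemma 6.2. Finally, $H$ is a cocycle deformation of $\operatorname{gr}H$ by Theorem 4.4 and Proposition 5.1(1). ∎

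There are only finitely many pairs $(\Gamma,V)$ for a given dimension. Hence, in each dimension prime to $p$, the pointed Hopf algebras with abelian coradical fall into finitely many classes under cocycle deformation.

Proposition 4.3 also applies to the Nichols algebras of [22] which have a vertex with label $1$. Their dimension is divisible by $p$.

**Corollary 6.4.** *Let $\Gamma$ be a finite abelian group with $p\nmid|\Gamma|$. Let $V$ have a connected Dynkin diagram of rank two, and let $\dim\mathcal B(V)<\infty$. Assume that*
$$(g_\beta^m,\chi_\beta^m)\ne(1,1)$$
*for $m=p\pm1$ and for every root $\beta$ with $\chi_\beta(g_\beta)=1$. Then every pointed Hopf algebra $H$ with $\operatorname{gr}H\cong\mathcal B(V)\#\Bbbk\Gamma$ is a cocycle deformation of $\operatorname{gr}H$.*

*Proof.* By Proposition 5.1(1), it suffices to exclude the cases of Proposition 4.3. Reflections preserve connectedness.

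Case (c) needs three vertices. In case (b) we get $q_{ij}q_{ji}=q_{ii}^{2N_i}=1$, contrary to connectedness. In case (a) we have $q_{ii}=1$, as in the proof of Theorem 4.4. Then $1-a_{ik}=p=N_i$ by connectedness, so $m=p\pm1$. This contradicts the assumption. ∎

**Remark 6.5.**

- The assumption $p\nmid\dim H$ in Theorem 6.3 cannot be dropped. The dual of $\Bbbk[x]/(x^{p^2})$, with $x$ primitive, is connected but not generated by primitive elements. The Hopf algebra $\Bbbk[x]/(x^p-x)$ is not a cocycle deformation of $\Bbbk[x]/(x^p)$, since their Drinfel'd doubles have $p$ simple modules and one simple module, respectively. The latter deformation has degree $(p-1)\alpha_1$, as in Proposition 4.3(a).
- The assumption on the roots in Corollary 6.4 holds for every $\Gamma$ in rows 13′ and 16′ of [22]. There $p=3$, and the edges at vertices with label $1$ have labels of order $8$ and $10$, respectively.
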